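# Nested Cubes and the Distortion Profiles of Analog Source-Channel Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of $k$ analog samples over an AWGN channel by signals with $n>k$ degrees of freedom, when the encoder may not depend on the noise level. We determine, up to a constant factor, every curve of mean squared error against SNR that one encoder can achieve. In particular, for one sample and signals on a sphere in $\mathbb R^{2N}$, $N\ge2$, a fixed encoder can have error $O(P^{-(2N-1)}(\log P)^\gamma)$ as the power $P$ grows if and only if $\gamma>4N-3$. For $N$ channel uses under an average power constraint, $O(P^{-N}(\log P)^\gamma)$ is possible if and only if $\gamma>2N-1$. The best previous exponent was $10N$.

## I. Introduction

An analog code with bandwidth expansion folds a source into a signal space of higher dimension. High resolution requires the signals to fill most of that space. Protection against large errors requires empty space between the signals of distant source values. The conflict is sharpest when one encoder has to serve all noise levels.

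Campello, Torezzan and Costa [1], extending [2], used curves on layers of flat tori in a sphere of $\mathbb R^{2N}$. They obtained mean squared error (mse) $O(P^{-(2N-1)+\mu})$ for every $\mu>0$, with curves chosen according to $P$, and asked about sources of several samples. For one sample and $N$ channel uses under an average power constraint, Taherzadeh and Khandani [3] reached the optimal order $P^{-N}$ with an encoder depending on $P$, and $P^{-N}2^{O(\sqrt{\log P})}$ with a fixed encoder. Maddah-Ali and Mohajer [4] improved the latter to $O(P^{-N}(\log P)^{10N})$, the best bound we know of.

On the converse side, Ziv [5] showed that a fixed smooth encoder cannot beat the order $1/P$. For Gaussian sources and unlimited block length, the broadcast bounds of [6], [7] show that some loss is unavoidable, and [7] determines the distortions of $M$ receivers within a factor $M$.

In this work we solve the fixed-dimension problem up to constant factors, for all $k<n$ and for both spherical and average power constraints. Theorem 3 decides whether an arbitrary prescribed mse curve is achievable. With $\beta=n/k$, it implies that one encoder achieves $O(P^{-\beta}(\log P)^\gamma)$ exactly when $\gamma>2\beta-1$. Thus the factor $P^\mu$ of [1] becomes a logarithmic factor with a sharp exponent, and the encoder no longer depends on $P$.

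Cantor-like signal sets with protective gaps come from [8], [3], [4]; our construction adds a choice of gaps adapted to the prescribed curve. The converse uses two-point estimation bounds as in [9], Calderón–Zygmund stopping cubes, a dyadic matching in the spirit of [10], and a flow on a tree as in Frostman's lemma.

Sections II and III fix the model and the tools. Section IV builds the codes, and Section V proves an inequality satisfied by every code. Section VI states the characterization, whose proof is completed in Appendix A. Section VII treats finite ranges of noise levels and Gaussian sources.

## II. Communication Framework

The source $X$ takes values in $[0,1)^k$, and its law $P_X$ has a density bounded by $f_0$. An encoder is a Borel map $s$. The receiver observes $Y=s(X)+\sigma Z$, where $Z$ is a standard Gaussian vector. We impose one of two constraints:

- **(S)** $s$ takes values in the unit sphere $S^n\subset\mathbb R^{n+1}$.
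- **(A)** $s$ takes values in $\mathbb R^n$ and $\mathbb E\|s(X)\|^2\le1$.

Power $P$ with unit noise corresponds to $\sigma^2=1/P$. The spherical signals of [1] fall under (S) with $k=1$ and $n=2N-1$. We assume $n>k$ and write
$$\beta=n/k,\qquad \alpha=1/(2\beta-1).$$

Let $\mathrm{mse}_s(\sigma)$ be the least value of $\mathbb E\|X-\hat X\|^2$ over all decoders. Borrowing a term from [11], we call a function $D:(0,1]\to(0,\infty]$ that is finite somewhere a *profile*. The value $\infty$ means that nothing is required at that noise level. Put
$$\Gamma(D)=\inf_s\ \sup_{0<\sigma\le1}\frac{\mathrm{mse}_s(\sigma)}{D(\sigma)}.\tag{1}$$
The profile is *achievable* if $\Gamma(D)<\infty$.

The letters $c,C$ denote positive constants that depend only on $k,n,f_0$ and may change between occurrences. We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the maximum norm. A *dyadic number* is one of $1,\frac12,\frac14,\dots$, and dyadic cubes are half-open.

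## III. Background

### A. Two-point estimates

**Lemma 1.** *Let $\pi$ be a measure on pairs $(x,x')$ whose marginals are both at most $P_X$. Suppose that $\|s(x)-s(x')\|\le d$ for $\pi$-almost every pair. Then*
$$\int\|x-x'\|^2d\pi\le Ce^{d^2/\sigma^2}\,\mathrm{mse}_s(\sigma).$$

*Proof.* Let $p_x$ be the density of $Y$ given $X=x$. For any decoder, the conditional mean squared errors at $x$ and $x'$ add up to at least $\frac12\|x-x'\|^2\int\min(p_x,p_{x'})$. The last integral is at least $2\Pr(Z_1>d/2\sigma)\ge ce^{-d^2/\sigma^2}$. Integrate with respect to $\pi$. ∎

For every encoder there are a Borel set $A$ with $\mu_0:=P_X(A)\ge c$ and a Borel map $u:A\to[0,1)^n$ such that
$$\|s(x)-s(x')\|\le\Lambda|u(x)-u(x')|,\qquad\Lambda=4\sqrt n.\tag{2}$$
Under (A), take $A=\{\|s\|<2\}$ and $u=(s+(2,\dots,2))/4$. Under (S), project the signals radially onto the boundary of $[-1,1]^{n+1}$, keep the most probable face, and rescale it to $[0,\frac23]^n$. The projection back to the sphere is 1-Lipschitz. We write $\mu(Q)=P_X(u^{-1}(Q))$.

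Bounding the volume of a ball also shows that independent vectors $X_1,X_2\in\mathbb R^k$ with densities at most $f_0/h$ satisfy
$$\Pr\big(\|X_1-X_2\|\ge ch^{1/k}\big)\ge\tfrac12.\tag{3}$$
This gives the order of Shannon's bound under either constraint.

**Lemma 2.** *Every encoder satisfies $\mathrm{mse}_s(\sigma)\ge c\sigma^{2\beta}$ for $\sigma\le1$.*

*Proof.* Take a dyadic $\tau\in(\sigma/2,\sigma]$. For each dyadic cube $Q$ of side $\tau$, give weight $\mu(Q)$ to two independent copies of $X$ conditioned on $u^{-1}(Q)$. Lemma 1, (2) and (3) give $\mathrm{mse}_s(\sigma)\ge c\sum_Q\mu(Q)^{1+2/k}$. There are $\tau^{-n}$ cubes, so the sum is at least $c\tau^{2\beta}$ by convexity. ∎

### B. The cost of a profile

A *gauge* is a continuous nondecreasing function $F:(0,\infty)\to(0,\infty)$ with $F(\tau)/\tau\to\infty$ as $\tau\to\infty$. For $r>0$ put
$$\underline w(r)=\sup\{\tau>0:F(\tau)\le r^{2\beta-2}\tau\}.\tag{4}$$
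If this set is empty, put $\underline w(r)=w(r)=0$. Otherwise let $w(r)$ be the unique $w>\underline w(r)$ with
$$w\int_{\underline w(r)}^{w}\frac{F(\tau)}{\tau^2}\,d\tau=r^{2\beta-1}.\tag{5}$$
Both $\underline w$ and $w$ are nondecreasing. The *cost* of $F$ is
$$J(F)=\int_0^\infty\frac{w(r)}{r^2}\,dr.\tag{6}$$

To a profile $D$ we attach
$$F_D(\tau)=\inf_{0<\sigma\le1}\frac{D(\sigma)}{\sigma}\,e^{\tau^2/\sigma^2}.\tag{7}$$
If $F_D$ vanishes somewhere, we set $J(F_D)=\infty$. Otherwise $F_D$ is a gauge, because $\log F_D$ is a concave function of $\tau^2$ with slope at least $1$.

These quantities have a geometric meaning. A signal cube of side $r$ must carry a source cube of side about $r^\beta$, so the decoder has slope about $r^{\beta-1}$ across it. At the scale $\underline w(r)$ this slope is too steep for the profile, and it has to be broken into steps separated by empty walls. The walls take a fraction about $w(r)/r$ of the volume, and $J$ adds these fractions over all scales.

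**Lemma 3.** *Let $F,G$ be gauges, $\theta>0$ and $K\ge1$.*

*(a) If $F\le G$, then $J(F)\ge J(G)$.*

*(b) The gauge $\theta^{1-2\beta}F(\theta\tau)$ has the same cost as $F$.*

*(c) $K^{-1/(2\beta-2)}J(F)\le J(KF)\le K^{-\alpha}J(F)$.*

*(d) If $F(\tau)\ge\tau^{2\beta-1}$ for all $\tau$, then $w(r)\le2\sup\{\tau:F(\tau)\le r^{2\beta-1}\}$, with $\sup\emptyset=0$.*

*(e) If $\int_0^\infty F^{-\alpha}\le\frac12$, then $J(F)\le1$.*

*Proof.* Let $W(a,y)$ be the value of $w$ when $r^{2\beta-2}$ in (4) is replaced by $a$, and $r^{2\beta-1}$ in (5) by $y$. It is nondecreasing in $a$ and $y$ and nonincreasing in $F$, which gives (a). The substitution in (b) changes $w(r)$ into $w(\theta r)/\theta$.

For $KF$, the function $w$ becomes $W(r^{2\beta-2}/K,r^{2\beta-1}/K)$. This lies between $w(K^{-1/(2\beta-2)}r)$ and $w(K^{-\alpha}r)$, which gives (c).

In (d), let $t$ be the supremum, and assume $\underline w(r)>0$. The hypothesis gives $\underline w(r)\le r$, hence $F(\underline w(r))\le r^{2\beta-1}$ and $\underline w(r)\le t$. Moreover $2t\int_t^{2t}F(\tau)\tau^{-2}d\tau\ge F(t)=r^{2\beta-1}$.

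In (e), monotonicity gives $\tau F(\tau)^{-\alpha}\le1$, so (d) applies. Fubini's theorem then gives $J(F)\le2\int_0^\infty F^{-\alpha}$. ∎

## IV. The Nested Cube Scheme

Fix a gauge $F$ with $J(F)\le1/16$. The design has two steps. We first choose the widths of the walls at each scale, and then cut the source and the signal space recursively.

### A. Widths of the walls

Let $q=2^k$. For $i\ge0$ put $r_i=q^{-i}$, $a_i=r_i^{2\beta-2}$, $\underline w_i=\underline w(r_i)$ and $w_i=w(r_i)$. Then $a_{i+1}\le a_i/4$. Integrating over $[r_i,qr_i]$ in (6) gives $\sum_iw_i/r_i\le2J(F)$. Define
$$\epsilon_i=2^{-i-3}+\sum_{j\le i}2^{j-i}\frac{w_j}{r_j},\qquad S_i=\frac{a_i}{\epsilon_i}.$$
Since $\epsilon_{i+1}\ge\epsilon_i/2$, we have
$$\sum_i\epsilon_i\le\tfrac12,\qquad w_i\le\epsilon_ir_i,\qquad S_{i+1}\le S_i/2.\tag{8}$$

**Lemma 4.** *There are measures $\nu_i$ of mass $S_i/2$, each carried by a compact subinterval of $(\underline w_i,\epsilon_ir_i]$, such that for all $t>0$*
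$$\sum_i\int_{(0,t]}\tau\,d\nu_i(\tau)\le2F(t).$$

*Proof.* Let $d\nu=dF(\tau)/\tau$, a measure without atoms. Suppose first that $\underline w_i>0$. Then $F(\underline w_i)=a_i\underline w_i$ and $F(w_i)>a_iw_i$. Integration by parts and (5) give
$$\nu((\underline w_i,w_i])\ge a_ir_i/w_i\ge S_i.$$
Let $\nu_i$ be the restriction of $\nu$ to
$$T_i=\{\tau\in(\underline w_i,w_i]:\ S_i/2<\nu((\underline w_i,\tau])\le S_i\}.$$
These intervals are disjoint. Indeed, $\tau\in T_i\cap T_j$ with $i<j$ would give $S_i/2<\nu((\underline w_j,\tau])\le S_j$, contrary to (8). So these indices contribute at most $F(t)$.

If $i_0$ is the first index with $\underline w_{i_0}=0$, then $F(t)>a_{i_0}t$ for all $t$. The measure $a_{i_0}d\tau/\tau$ has infinite mass near $0$. For $i\ge i_0$, let $\nu_i$ be its restriction to an interval of the required mass and position, choosing these intervals disjoint. These indices contribute at most $a_{i_0}t$. ∎

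For $\tau$ in the support of $\nu_i$, let $\delta_i(\tau)$ be the largest integer power of $q$ not exceeding $\tau/(q\epsilon_i)$. Then
$$\delta_i(\tau)\le r_{i+1},\qquad\epsilon_i\delta_i(\tau)\le\tau<q^2\epsilon_i\delta_i(\tau).\tag{9}$$
The numbers $p_i(\delta)=4S_i^{-1}\nu_i\{\delta_i=\delta\}$ add up to $2$, and only finitely many are nonzero.

For each $\delta$, take $\lfloor p_i(\delta)(r_i/\delta)^k\rfloor$ cubes of side $\delta/r_i$ in $\mathbb R^k$. Their total volume is at least $2-\sum_{h\ge1}q^{-hk}\ge1$. Place them in $[0,1)^k$ along the $q$-adic grids, largest first, until it is full. This gives a finite tiling $\mathcal U_i$ in which the tiles of side $\delta/r_i$ have total volume at most $p_i(\delta)$.

### B. Cells

A *cell of level $i$* is a pair $(I,R)$. Here $I\subset\mathbb R^k$ is a half-open source cube of side $r_i^\beta$, and $R\subset\mathbb R^n$ is a closed signal cube of side $\vartheta r_i$, with $\frac12\le\vartheta\le1$. We start from $([0,1)^k,[0,1]^n)$ at level $0$.

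To form the children of $(I,R)$, do the following for each tile $U\in\mathcal U_i$. Write its side as $\delta/r_i$, with $\delta=r_j$ and $j>i$.

1. Identify $I$ with the unit cube by a homothety. Cut the part corresponding to $U$ into $(r_i/\delta)^{n-k}$ cubes of side $\delta^\beta$. This is possible because $(r_i/\delta)^{\beta-1}=2^{(n-k)(j-i)}$ is an integer.
2. Identify $R$ with the unit cube. Cut the column corresponding to $\overline U\times[0,1]^{n-k}$ into the same number of cubes of side $\vartheta\delta$, called *frames*.
3. Pair the source cubes with the frames in any order, and shrink each frame about its center by the factor $1-\epsilon_i$.

The resulting pairs are cells of level $j$, and we say that they have *size* $\delta$. Levels increase strictly along a chain of cells, so (8) ensures $\vartheta\ge\frac12$ throughout.

Let $\mathcal K$ be the compact set of points that lie in a signal cube of every generation. Each $z\in\mathcal K$ determines one chain of cells. Let $\xi(z)$ be the point common to the closures of its source cubes; the map $\xi$ is continuous. Likewise each $x\in[0,1)^k$ determines a chain and a point $\varphi(x)\in\mathcal K$, and $\xi(\varphi(x))=x$.

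Every cell satisfies $P_X(I)\le2^nf_0\operatorname{vol}(R)$. Spreading the probability of each cell of one generation uniformly over its signal cube gives measures that converge weakly to the law of $\varphi(X)$. Hence $\varphi(X)$ has a density bounded by $2^nf_0$.

**Theorem 1.** *Let $\omega(z,t)=\max\{|\xi(z)-\xi(z')|:z'\in\mathcal K,\ |z-z'|\le t\}$. Then, for all $t>0$,*
$$\mathbb E\,\omega(\varphi(X),t)^2\le Ct\,F(4q^2t).$$

*Proof.* Let $z\ne z'$ be points of $\mathcal K$ with $|z-z'|\le t$. Let $(I,R)$ be their last common cell, of level $i$, and let $\delta$ be the larger of the sizes of the two children that contain them.

The segment from $z$ to $z'$ crosses the boundary of the frame of that larger child. This boundary is at distance at least $\epsilon_i\delta/4$ from the child's signal cube. So $\epsilon_i\delta\le4t$, and $z$ lies within $t$ of the boundary.

After rescaling $I$ and $R$ to unit cubes, $\xi(z)$ and the first $k$ coordinates of $z$ lie in the closure of one tile, of side at most $\delta/r_i$. The same holds for $z'$. Therefore
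$$|\xi(z)-\xi(z')|\le2r_i^{\beta-1}(\delta+t).$$

Let $\Delta_i=\{\delta:p_i(\delta)>0,\ \epsilon_i\delta\le4t\}$. Let $N_{i,\delta}$ be the set of points within $t$ of the boundary of the frame of some child of size $\delta$ of a cell of level $i$. We have shown that
$$\omega(z,t)^2\le16t^2\sum_{i:\,\Delta_i\ne\emptyset}a_i+16\sum_i\ \sum_{\delta\in\Delta_i,\ \delta>t}a_i\delta^2\,\mathbf 1[z\in N_{i,\delta}].$$

Put $t^*=4q^2t$. If $\Delta_i\neq\emptyset$, then (9) gives $\underline w_i<t^*$, so $a_i<F(t^*)/t^*$. Since the $a_i$ decrease geometrically, the first term is at most $CtF(t^*)$.

The source cubes of level $i$ are disjoint, so at most $p_i(\delta)\delta^{-n}$ frames enter the definition of $N_{i,\delta}$. For $\delta>t$ it follows that $\Pr(\varphi(X)\in N_{i,\delta})\le Cp_i(\delta)t/\delta$. By (9),
$$a_i\delta\,p_i(\delta)\le4\int_{\{\delta_i=\delta\}}\tau\,d\nu_i,$$
and $\{\delta_i=\delta\}\subset(0,t^*)$ for $\delta\in\Delta_i$. Lemma 4 now bounds the expectation of the second term by $CtF(t^*)$. ∎

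### C. Encoding and decoding

The encoder is $s=\Psi\circ\varphi$. Under (A) we take $\Psi(z)=z/\sqrt n$, and under (S) we take
$$\Psi(z)=\big(z/\sqrt n,\ \sqrt{1-\|z\|^2/n}\,\big).$$
The decoder finds $\hat z\in\mathcal K$ with $\Psi(\hat z)$ nearest to $Y$, breaks ties lexicographically, and outputs $\xi(\hat z)$. It does not use $\sigma$.

We have $|\hat z-\varphi(X)|\le2\sqrt n\,\sigma\|Z\|$, and $Z$ is independent of $X$. So Theorem 1 gives
$$\mathrm{mse}_s(\sigma)\le C\,\mathbb E\Big[\sigma\|Z\|\,F\big(8q^2\sqrt n\,\sigma\|Z\|\big)\Big].\tag{10}$$

## V. A Lower Bound on the Empty Space

We now show that every encoder has walls of this kind. In the next theorem, $b(\tau)$ plays the role of the volume spent on walls of width $\tau$.

**Theorem 2.** *Let $s$ be any encoder and let $F(\tau)=F_{\mathrm{mse}_s}(3\Lambda\tau)$. There are numbers $b(\tau)\ge0$, indexed by the dyadic numbers, with $\sum_\tau b(\tau)\le C$, such that for all dyadic $t\le r$*
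$$c\le\sum_{t<\tau\le r}\min\Big\{\frac{r\,b(\tau)}\tau,\ r^{1-\beta}\sqrt{\frac{b(\tau)F(\tau)}\tau}\Big\}+r^{1-\beta}\sqrt{\frac{F(t)}t}.\tag{11}$$

The proof occupies the rest of this section.

### A. Holes

Let $u$ and $\mu$ be as in (2). The *density* of a dyadic cube $Q\subset[0,1)^n$ is $\mu(Q)/\operatorname{vol}(Q)$. For $m\ge0$ put
$$\Theta_m=\mu_02^{(2n+1/4)m},\qquad\lambda_m=\mu_02^{2nm}/16.$$
We define three kinds of cubes *of order $m$*.

- A *top cube* is a maximal dyadic cube of density at least $\Theta_m$.
- A dyadic cube $Q$ inside a top cube $T$ is *live* if every dyadic cube between $Q$ and $T$, both included, has density at least $\lambda_m$.
- A *hole* is a child of a live cube that is not itself live.

The top cubes of order $m$ have total volume at most $\mu_0/\Theta_m$, and so have side at most $4^{-m}$. The holes $H$ of order $m$ are disjoint and have density below $\lambda_m$. Hence
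$$\sum_H\mu(H)\le\lambda_m\sum_H\operatorname{vol}(H)\le\mu_02^{-m/4}/16.\tag{12}$$
Summing over $m$, the holes of all orders cover $\mu$-mass less than $\mu_0/2$. Define
$$b_m(\tau)=\lambda_m\sum_{H:\ \operatorname{side}(H)\ge\tau/2}\frac{\tau\operatorname{vol}(H)}{\operatorname{side}(H)},\qquad b(\tau)=\sum_m2^{-m/4}b_m(\tau),$$
where $H$ runs over the holes of order $m$. By (12), $\sum_\tau b_m(\tau)\le4$, so $\sum_\tau b(\tau)\le C$.

Now fix $r$ and $t$. Let $v_m$ be $\lambda_m$ times the total volume of the live cubes of order $m$ and side $2^{-m}r$. Then $v_m\le1$, and we claim that
$$\sum_m2^{m/4}v_m\ge c.\tag{13}$$

Take a point that lies in no hole, and let $Q_m$ be the dyadic cube of side $2^{-m}r$ containing it. Let $m$ be the largest index for which $Q_m$ lies in a top cube of order $m$. It exists because $m=0$ qualifies and every qualifying $m$ has $2^{-m}r\le4^{-m}$. Then $Q_m$ is live of order $m$. Its density is below $\Theta_{m+1}$, since otherwise $m+1$ would qualify. Consequently $\mu_0/2\le\sum_m\Theta_{m+1}v_m/\lambda_m$, which is (13).

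### B. Filling the holes

Fix also $m$, with $v_m>0$. Live cubes and holes will now be of order $m$. Write
$$\lambda=\lambda_m,\quad\rho=2^{-m}r,\quad\bar r=2^mr,\quad\ell=\bar r^\beta,\quad t'=\min(t,\rho).$$
Note that $\lambda\rho^n=\mu_0\bar r^n/16$.

Let $V$ be the union of the live cubes of side $\rho$. We construct a Borel map $g:V\to A$ with two properties.

- **(G1)** The image under $g$ of $\lambda$ times Lebesgue measure on $V$ is at most $P_X$.
- **(G2)** If $z$ lies in a live cube of side $\tau\in[t',\rho]$, then $u(g(z))$ lies in the same cube.

The set $V$ is partitioned by its holes of side at least $t'$ and its live cubes of side $t'$. For each part $H$, let $H^+$ be the smallest live cube containing it. We choose disjoint Borel sets $A_H\subset u^{-1}(H^+)$ with $P_X(A_H)=\lambda\operatorname{vol}(H)$, treating the parts in order of increasing size of $H^+$.

When $H$ is treated, the sets already chosen that meet $u^{-1}(H^+)$ belong to parts inside $H^+$. Together with $H$, these parts require mass at most $\lambda\operatorname{vol}(H^+)\le\mu(H^+)$. Since $P_X$ has no atoms, the choice is possible.

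On each $H$, let $g$ be a Borel map into $A_H$ that carries the uniform law to $P_X$ conditioned on $A_H$. Both properties follow.

### C. A flow along segments

Let $\mathbb M$ be the measure on pairs $(y,y')$ that has density $\lambda\rho^{-n}$ when $y,y'$ lie in the same live cube of side $\rho$, and density zero otherwise. Its mass is $v_m$. For dyadic $\tau\in[t',\rho]$, cut the segment $[y,y']$ into $\rho/\tau$ equal *$\tau$-pieces*.

The linear map from $(y,y')$ to the endpoints $(z,z')$ of the piece in a given position has determinant $(\tau/\rho)^n$. So $(z,z')$ has density at most $\lambda\tau^{-n}$, supported on $|z-z'|\le\tau$. In particular, each endpoint has density at most $2^n\lambda$.

A $\tau$-piece is *open* if both its endpoints lie in live cubes of side $\tau$. The whole segment is open. An open $\tau$-piece with $\tau>t'$ is *blocked* if one of its two halves is not open.

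The *increment* of a piece $[z,z']$ is $\|g(z)-g(z')\|$. Give the whole segment the flow
$$\kappa_0=\min\{\ell,\|g(y)-g(y')\|\}.$$
A blocked piece keeps its flow, and so does a $t'$-piece. Every other open piece divides its flow between its halves in proportion to their increments. Pieces that receive nothing have flow zero.

Only open pieces carry flow. By the triangle inequality, the flow $\kappa(e)$ of a piece $e$ is at most its increment. We now estimate the initial flow and the flow that is kept.

*The initial flow.* Given the live cube containing $y$ and $y'$, the vectors $g(y),g(y')$ are independent. By (G1), their densities are at most $f_0/(\lambda\rho^n)$. So (3) gives
$$\int\kappa_0\,d\mathbb M\ge c\,v_m\ell.\tag{14}$$

*The energy.* Let $\Sigma(\tau)=\int\sum_e\kappa(e)^2d\mathbb M$, where $e$ runs over the $\tau$-pieces. Dividing a flow cannot increase the sum of squares, so $\Sigma$ is nondecreasing and $\Sigma\le\ell^2$.

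For an open $\tau$-piece $[z,z']$, (G2) and (2) give $\|s(g(z))-s(g(z'))\|\le3\Lambda\tau$. By (G1), the marginals of $(g(z),g(z'))$ are at most $2^nP_X$. Applying Lemma 1 in each of the $\rho/\tau$ positions gives, for every $\sigma$,
$$\Sigma(\tau)\le C\frac\rho\tau\,e^{(3\Lambda\tau/\sigma)^2}\mathrm{mse}_s(\sigma).\tag{15}$$

For $\sigma\le1$, the factor $\rho/\tau$ in (15) can be replaced by $\bar r/\sigma$:

- If $\sigma\le\tau$, then $\rho/\tau\le\bar r/\sigma$.
- If $\tau<\sigma\le\bar r$, let $\tau'$ be the largest dyadic number not exceeding $\min(\sigma,\rho)$. Use $\Sigma(\tau)\le\Sigma(\tau')$, then (15) at $\tau'$, and $\rho/\tau'\le2\bar r/\sigma$.
- If $\sigma>\bar r$, then $\Sigma(\tau)\le\bar r^{2\beta}\le\bar r\sigma^{2\beta-1}\le C\bar r\,\mathrm{mse}_s(\sigma)/\sigma$ by Lemma 2.

Taking the infimum over $\sigma$, we obtain
$$\Sigma(\tau)\le C\bar rF(\tau).\tag{16}$$

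*The blocked pieces.* If a $\tau$-piece is blocked, then an endpoint or its midpoint lies in a hole $H$ of side at least $\tau/2$. That point is within $\tau$ of the boundary of $H$. This is clear if the side is $\tau/2$. For a larger hole, it holds because the endpoints of the open piece lie outside $H$.

The points of $H$ within $\tau$ of its boundary have volume at most $2n\tau\operatorname{vol}(H)/\operatorname{side}(H)$. Each of the three points considered has density at most $2^n\lambda$. So the $\mathbb M$-integral $n(\tau)$ of the number of blocked $\tau$-pieces satisfies
$$n(\tau)\le C\,b_m(\tau)\rho/\tau.\tag{17}$$

*Conclusion of the proof.* The integral of the flow kept by blocked $\tau$-pieces is at most $\ell\,n(\tau)$. By Cauchy–Schwarz it is also at most $\sqrt{n(\tau)\Sigma(\tau)}$. The integral of the flow reaching the $t'$-pieces is at most
$$\sqrt{(\rho/t')\Sigma(t')}\le C\sqrt{r\bar rF(t)/t},$$
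because $\rho/t'\le r/t$ and $F(t')\le F(t)$.

These amounts account for all of the initial flow. Combine (14), (16) and (17), use $\rho\bar r=r^2$, and divide by $\ell=2^{m\beta}r^\beta$. Since $\beta>1$,
$$v_m\le C2^{-m}\sum_{t<\tau\le r}\min\Big\{\frac{r\,b_m(\tau)}\tau,\ r^{1-\beta}\sqrt{\frac{b_m(\tau)F(\tau)}\tau}\Big\}+C2^{-m/2}r^{1-\beta}\sqrt{\frac{F(t)}t}.$$
As $b_m\le2^{m/4}b$, it follows that $2^{m/4}v_m$ is at most $C2^{-m/4}$ times the right side of (11). Summing over $m$ and using (13) proves Theorem 2. ∎

## VI. Mean Squared Error Analysis

The bounds of the two preceding sections match, with no regularity assumption on the profile.

**Theorem 3.** *Under either (S) or (A), every profile $D$ satisfies*
$$cK(D)\le\Gamma(D)\le CK(D),\qquad K(D):=\inf\{K>0:J(KF_D)\le1\},$$
*where $\inf\emptyset=\infty$. In particular, $D$ is achievable if and only if $J(F_D)<\infty$. The upper bound is attained with a decoder that does not depend on $\sigma$.*

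*Proof.* See Appendix A. ∎

A simpler upper bound follows. By (7), $F_D(\tau)^{-\alpha}$ is the supremum of $(\sigma/D(\sigma))^\alpha e^{-\alpha\tau^2/\sigma^2}$ over $\sigma$. Bound this by the sum of the suprema over dyadic intervals, and integrate in $\tau$. Lemma 3(e) and Theorem 3 then give
$$\Gamma(D)\le C\Big(\sum_{j\ge0}\ \sup_{2^{-j-1}<\sigma\le2^{-j}}\Big(\frac{\sigma^{2\beta}}{D(\sigma)}\Big)^{\alpha}\Big)^{2\beta-1}.\tag{18}$$

For a single noise level, (18) and Lemma 2 give the exact order $\sigma^{2\beta}$. This removes $\mu$ from the bound in [1], as can also be deduced from [3]. For all noise levels at once we obtain an integral test.

**Corollary 1.** *Suppose that $D(\sigma)/\sigma^p$ is nondecreasing for some $p>2$. Then $D$ is achievable if and only if*
$$\int_0^1\Big(\frac{\sigma^{2\beta}}{D(\sigma)}\Big)^{1/(2\beta-1)}\frac{d\sigma}\sigma<\infty.$$

*Proof.* The integral equals $\int_0^1(\sigma/D(\sigma))^\alpha d\sigma$. Since $D$ is nondecreasing, the sum in (18) is at most $C$ times this integral. This proves sufficiency.

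Conversely, let $J(F_D)<\infty$. Replacing $\sigma$ by $\theta\sigma$ in (7) shows that $F_D(\theta\tau)\le\theta^{p-1}F_D(\tau)$ for $\theta\le1$. Hence $\underline w(r)>0$, and (5) gives $(p-2)r^{2\beta-1}\le F_D(w(r))$. So $\tau<w(r)$ whenever $F_D(\tau)<(p-2)r^{2\beta-1}$. By Fubini's theorem,
$$J(F_D)\ge(p-2)^\alpha\int_0^\infty F_D(\tau)^{-\alpha}d\tau.$$
Finally, $F_D(\tau)\le eD(\tau)/\tau$ for $\tau\le1$. ∎

**Corollary 2.** *There is a fixed encoder with mse $O(P^{-\beta}(\log P)^\gamma)$ as $P\to\infty$ if and only if $\gamma>2\beta-1$.*

*Proof.* Apply Corollary 1 to $D(\sigma)=\sigma^{2\beta}\log^\gamma(L/\sigma)$, with $p=\beta+1$ and $L$ a large constant. ∎

For $k=1$, the threshold is $4N-3$ on the sphere in $\mathbb R^{2N}$, and $2N-1$ for $N$ channel uses under (A). The test also settles finer scales. For instance, $P^{-\beta}(\log P)^{2\beta-1}(\log\log P)^\gamma$ is achievable exactly when $\gamma>2\beta-1$.

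## VII. Examples

### A. Finite ranges of noise levels

Let $D$ equal $\sigma^{2\beta}$ on a given set of noise levels and $\infty$ elsewhere. Then $\Gamma(D)$ is the least loss that can be guaranteed on the whole set, and $\Gamma(D)\ge c$ by Lemma 2. For the lower bounds below, it therefore suffices to consider values of $K$ above a fixed constant.

**Example 1.** *For the interval $[2^{-M}\sigma_0,\sigma_0]$, with $M\ge1$ and $\sigma_0\le1$, we have $\Gamma(D)=\Theta(M^{2\beta-1})$.*

The upper bound is (18). For the lower bound, suppose that $K\ge1$ and that $F=KF_D$ has cost at most $1$. On the interval, $F(\tau)\le eK\tau^{2\beta-1}$.

Put $L=(eK)^{1/(2\beta-2)}$. For $L2^{-M}\sigma_0\le r\le\sigma_0$ we have $\underline w(r)\ge2^{-M}\sigma_0$. Then either $w(r)>\sigma_0$, or (5) gives $r^{2\beta-1}\le CKw(r)^{2\beta-1}$. In both cases $w(r)\ge cK^{-\alpha}r$. Hence $1\ge cK^{-\alpha}(M\log2-\log L)$, and so $M\le CK^\alpha$.

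**Example 2.** *For $M\ge2$ noise levels $\sigma_1,\dots,\sigma_M\le1$ with $\sigma_{j+1}\le\sigma_j/M^2$, we have $\Gamma(D)=\Theta\big((M^2\log M)^{\beta-1}\big)$.*

Write $K=L^{2\beta-2}$ with $L\ge2$, so that
$$F(\tau):=KF_D(\tau)=\min_hK\sigma_h^{2\beta-1}e^{\tau^2/\sigma_h^2}.$$

For the lower bound, let $r/(L\sigma_j)$ lie between $e^{1/(2\beta-2)}$ and twice that number. These ranges of $r$ are disjoint. On the $j$th range $\underline w(r)\ge\sigma_j$, and (5) shows that $x=w(r)/\sigma_j$ satisfies $L\le xe^{x^2}\le e^{2x^2}$. Thus $J(F)\ge cM\sqrt{\log L}/L$, and $J(F)\le1$ forces $L\ge cM\sqrt{\log M}$.

For the upper bound, take $L=2M\sqrt{\log M}$ and $\sigma_0=\infty$. If $r<L\sigma_h$, the $h$th term of the minimum exceeds $r^{2\beta-2}\max(\tau,\sigma_h)$. In particular $w(r)=0$ for $r<L\sigma_M$.

Now let $L\sigma_j\le r<L\sigma_{j-1}$ and put $t=\sigma_j\sqrt{(4\beta-2)\log(r/\sigma_j)}$. For $\tau\ge t$, the function $\sigma^{2\beta-1}e^{\tau^2/\sigma^2}$ decreases on $(0,\sigma_j]$. So the terms with $h\ge j$ are at least $r^{2\beta-1}\max(1,\tau/\sigma_j)$.

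It follows that $\underline w(r)\le t$, and that $F(\tau)\ge r^{2\beta-2}\min(r,\sigma_{j-1})$ for $\tau\ge t$. By (5), $w(r)\le t(2+r/\sigma_{j-1})$. This range of $r$ therefore contributes to $J(F)$ at most
$$C\frac{\sqrt{\log L}}L+C\frac{\sigma_j}{\sigma_{j-1}}\log^{3/2}\frac{L\sigma_{j-1}}{\sigma_j}\le\frac CM,$$
where the second term is absent for $j=1$. So $J(F)\le C$, and Lemma 3(c) finishes the proof.

The loss in Example 2 is of smaller order than the bound (18). This is why general profiles require the functional $J$.

### B. Gaussian sources

The bounds of Theorem 3 remain true for a source in $\mathbb R^k$ with density at most $f_0(1+\|x\|)^{-p}$, where $p=k+2+4\beta$. This includes Gaussian sources. Here we let the decoder depend on $\sigma$.

For the lower bound, condition on a unit cube of probability at least $c$. This changes the mse and the power by at most constant factors, and so changes only the constants in (2).

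For the upper bound, let $J(F_D)\le1$. Split $\mathbb R^k$ into the shells $\{|x|<1\}$ and $\{2^{j-1}\le|x|<2^j\}$, $j\ge1$. Rescale shell $j\ge0$ into the unit cube, and apply the map $\varphi$ built in Appendix A with $2^{-j-2}\theta$ in place of $\theta$. Then rescale the output into $2^{-j-2}([2,3]\times[0,1]^{n-1})$ and apply $\Psi$. Decode to the nearest signal among the shells with $2^j\le\sigma^{-1/2}$.

If $X$ lies in one of these shells and $\|Z\|\le c\sigma^{-1/2}$, the correct shell is found. By Theorem 1, shell $j$ then contributes at most $C2^{j(k-p)}4^j2^{2\beta j}D(\sigma)$, which is summable in $j$. The remaining events contribute at most $C\sigma^{2\beta}$, because $\|\hat X\|\le C\sigma^{-1/2}$. Finally, $\sigma^{2\beta}\le CD(\sigma)$ by Theorem 3 and Lemma 2 applied to the uniform source.

## VIII. Conclusion

In every fixed pair of dimensions $k<n$, the achievable distortion profiles are characterized, up to a constant factor, by a single cost that measures the empty space a code must leave. The resulting loss for one encoder at all SNRs is a power of $\log P$ with threshold exponent $2n/k-1$.

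We have not determined the optimal constants. Our encoders are discontinuous, and we make no claim about their decoding complexity or their performance at moderate SNR. These questions remain open.

## Appendix A

We first sum the inequalities of Theorem 2 over the scales. In this appendix $r_i=2^{-i}$ and $a_i=r_i^{2\beta-2}$ for $i\ge0$, and sums over $\tau$ run over dyadic numbers.

**Lemma 5.** *Let $G$ be a gauge, and write $\underline w_i=\underline w(r_i)$, $w_i=w(r_i)$ and $\epsilon_i=w_i/r_i$. Suppose that $\epsilon_i\le1$, and that $b\ge0$ satisfies $\sum_\tau b(\tau)\le C$. Suppose also that, whenever $w_i>0$,*
$$c\le\sum_{\tau>w_i/2}\frac{r_i\,b(\tau)}\tau+\sum_{\underline w_i\le\tau\le w_i/2}\sqrt{\frac{b(\tau)G(\tau)}{a_i\tau}}.\tag{19}$$
*Then $\sum_i\epsilon_i\le C$.*

*Proof.* Let $\eta=\min(\frac12,\beta-1)$. Call $i$ a *peak* if $\epsilon_i>0$ and $\epsilon_j\le2^{\eta|i-j|}\epsilon_i$ for all $j$. If $\epsilon_j>0$, an index $i$ maximizing $2^{-\eta|i-j|}\epsilon_i$ is a peak, and $\epsilon_j\le2^{-\eta|i-j|}\epsilon_i$. So it suffices to bound the sum over peaks.

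Put $S_i=a_i/\epsilon_i$. For peaks $i<j$,
$$w_j\le2^{-(j-i)/2}w_i,\qquad S_j\le2^{-\eta(j-i)}S_i.\tag{20}$$

Let $\mathcal T_i$ be the finite set of dyadic numbers in $[\underline w_i,w_i/2]$. For $\tau\in\mathcal T_i$ define
$$S_i(\tau)=\sum_{\tau'\in\mathcal T_i,\ \tau'\le\tau}G(\tau')/\tau'.$$
Since $G(\tau)/\tau\le2\int_\tau^{2\tau}G(x)x^{-2}dx$, equation (5) gives $S_i(\tau)\le2S_i$. Comparison with $\int dx/\sqrt x$ then gives
$$\sum_{\tau\in\mathcal T_i}\frac{G(\tau)/\tau}{\sqrt{S_i(\tau)}}\le2\sqrt{2S_i}.$$
By Cauchy–Schwarz, the square of the second sum in (19) is at most
$$\frac C{\epsilon_i}\sum_{\tau\in\mathcal T_i}b(\tau)\sqrt{S_i(\tau)/S_i}.$$
One of the two sums in (19) is at least $c/2$. In either case,
$$\epsilon_i\le C\sum_{\tau>w_i/2}b(\tau)\frac{w_i}\tau+C\sum_{\tau\in\mathcal T_i}b(\tau)\sqrt{\frac{S_i(\tau)}{S_i}}.$$

Sum this over the peaks, and consider the coefficient of a fixed $b(\tau)$. The first term contributes at most $C$ by (20). Only finitely many peaks have $\tau\in\mathcal T_i$; if there are any, let $j$ be the largest. For each such peak $i$ we have $\underline w_j\le\underline w_i$, and hence $S_i(\tau)\le S_j(\tau)\le2S_j$. So the second term also contributes at most $C$ by (20). The total is at most $C\sum_\tau b(\tau)$. ∎

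*Proof of Theorem 3.* Since $F_{KD}=KF_D$, Lemma 3(a),(c) reduce the theorem to two assertions:

- **(i)** $J(F_{\mathrm{mse}_s})\le C$ for every encoder $s$.
- **(ii)** If $J(F_D)\le1$, then $\Gamma(D)\le C$.

For (i), let $F$ and $b$ be as in Theorem 2, and let $c_0$ be the constant on the left of (11). Lemma 2 and (7) give $F(\tau)\ge c\max(\tau^{2\beta-1},\tau^{4\beta-2})$. Choose a constant $K\ge1$ so large that $\sqrt{2/K}\le c_0/2$ and that $G=KF$ satisfies
$$G(\tau)\ge\max\{(2\tau)^{2\beta-1},\tau^{4\beta-2}\}.$$
Let $\underline w$ and $w$ refer to $G$. Lemma 3(d) gives $w(r)\le\min(r,2\sqrt r)$.

If $w_i>0$, apply (11) with $r=r_i$ and the dyadic number $t$ for which $t<\underline w_i\le2t$. Then $G(t)\le G(\underline w_i)\le2a_it$, so the last term of (11) is at most $c_0/2$. Every dyadic $\tau>t$ is at least $\underline w_i$. Using the first entry of the minimum when $\tau>w_i/2$, and the second entry otherwise, we obtain (19). By Lemma 5,
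$$J(G)\le\sum_i\frac{w_i}{r_i}+\int_1^\infty2r^{-3/2}dr\le C.$$
Lemma 3(b),(c) now give (i).

For (ii), put $\theta=1/(16q^2\sqrt n)$ and $F(\tau)=(16/\theta)^{2\beta-1}F_D(\theta\tau)$. By Lemma 3(b),(c), $J(F)\le1/16$. Build the code of Section IV from $F$. By (10) and (7), for every $\sigma\le1$,
$$\mathrm{mse}_s(\sigma)\le C\,\mathbb E\big[\sigma\|Z\|F_D(\sigma\|Z\|/2)\big]\le CD(\sigma)\,\mathbb E\big[\|Z\|e^{\|Z\|^2/4}\big]\le CD(\sigma).\qquad∎$$

## References

[1] A. Campello, C. Torezzan and S. I. R. Costa, "Curves on flat tori and analog source-channel codes," arXiv:1302.4706, 2013.

[2] V. A. Vaishampayan and S. I. R. Costa, "Curves on a sphere, shift-map dynamics, and error control for continuous alphabet sources," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[3] M. Taherzadeh and A. K. Khandani, "Single-sample robust joint source-channel coding: Achieving asymptotically optimum scaling of SDR versus SNR," *IEEE Trans. Inf. Theory*, vol. 58, 2012. See Theorems 6 and 8 of the preprint arXiv:0805.4023.

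[4] M. A. Maddah-Ali and S. Mohajer, "Few-shot channel-agnostic analog coding: A near-optimal scheme," arXiv:2401.17419, 2024.

[5] J. Ziv, "The behavior of analog communication systems," *IEEE Trans. Inf. Theory*, vol. 16, 1970.

[6] Z. Reznic, M. Feder and R. Zamir, "Distortion bounds for broadcasting with bandwidth expansion," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[7] C. Tian, S. Diggavi and S. Shamai, "Approximate characterizations for the Gaussian source broadcast distortion region," arXiv:0906.3183, 2009.

[8] N. Santhi and A. Vardy, "Analog codes on graphs," arXiv:cs/0608086, 2006.

[9] J. Ziv and M. Zakai, "Some lower bounds on signal parameter estimation," *IEEE Trans. Inf. Theory*, vol. 15, 1969.

[10] M. Ajtai, J. Komlós and G. Tusnády, "On optimal matchings," *Combinatorica*, vol. 4, 1984.

[11] E. Köken and E. Tuncel, "On minimum energy for robust Gaussian joint source-channel coding with a distortion-noise profile," *Proc. IEEE ISIT*, 2017.
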